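\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\ord{\operatorname{ord}}
\def\d{\partial}

\begin{document}

\title{Polynomial integrals of motion, Picard--Fuchs equations and algebraic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Liouville integrable systems whose integrals are polynomial in the momenta and merely analytic in the coordinates. Under a nondegeneracy condition that excludes separating directions, we prove that the action satisfies Picard--Fuchs equations and that the bifurcation diagram lies on an algebraic hypersurface. This holds in any dimension and for integrals of any order. It follows that a nondegenerate natural system on a surface with a third- or fourth-order integral is algebraic in suitable coordinates, up to one conformal factor. In the Euclidean plane this determines the analytic nature of every classical potential with a third-order integral.
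\end{abstract}

\section{Introduction}

A classical system with $n$ degrees of freedom is integrable in the sense of Liouville when it has $n$ functionally independent integrals $F_1,\dots,F_n$ with
\begin{equation*}
\{F_i,F_j\}=0 .
\end{equation*}
In most systems of mechanics the $F_i$ are polynomials in the momenta. Their dependence on the coordinates is not prescribed. When the variables separate it is in fact arbitrary, as the potentials $V_1(x)+V_2(y)$ and $V(r)$ show.

The search for potentials with a third-order integral goes back to Drach \cite{Dr}. Further examples were found in \cite{FL,Ho,KR}, and \cite{Hi,MT} give surveys. On curved surfaces, families with third- and fourth-order integrals were constructed in \cite{DM,Se,Va,Ye}. The determining equations in the plane are known for every order \cite{GW,PW}, but they are nonlinear, and the examples come from an ansatz, a symmetry or a special leading term. Their general solution is not known even for order three \cite{MT,Ts}.

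Gravel \cite{Gr} solved the third-order equations for potentials separable in Cartesian coordinates. His quantum potentials involve Painlev\'e transcendents, whereas his classical ones are all algebraic. He asked what the regularity of the quantum potentials says about classical integrable potentials, and noted that the general equations call for new methods. The known nonseparable classical systems follow the same pattern as his list: they become algebraic after a change of coordinates.

In this article we show that such algebraicity is forced by integrability. We assume no separation of variables, symmetry or superintegrability. Theorem~\ref{t1} gives Picard--Fuchs equations and an algebraic bifurcation diagram in all dimensions and orders. Theorem~\ref{t2} deduces that the system itself is algebraic for natural Hamiltonians on a surface. Theorem~\ref{t3} treats third-order integrals in the plane, with no nondegeneracy assumption.

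Picard--Fuchs equations are familiar for systems already known to be algebraic (see e.g.\ \cite{FP}). Finiteness theorems for the cohomology of integrable systems near a singular point were proved in \cite{Ga,SvS}. Here the finiteness comes instead from a whole cotangent space. The dimension count follows the method of Siegel and Andreotti for algebraic dependence \cite{An,Si}, and its use by Lipshitz for differential equations \cite{Li}. The critical values of an integral on a cotangent space appear as Riemann invariants in \cite{BM}.

\section{Commuting integrals of arbitrary order}

Let $M$ be a connected complex manifold of dimension $n\ge2$. Real analytic systems are included by complexification. Let $F=(F_1,\dots,F_n)$ be holomorphic functions in involution on $T^*M$, with $F_i$ a polynomial of degree $N_i\ge1$ in the momenta $p$. We set
\begin{equation*}
J=\det\left(\frac{\d F_i}{\d p_j}\right),\qquad d=\sum_i(N_i-1).
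\end{equation*}
We call the system \emph{nondegenerate} if the following hold for all $x$ in some open set.
\begin{enumerate}[(C1)]
\item The polynomial $J(x,\cdot)$ has degree $d$.
\item The map $p\mapsto F(x,p)$ lowers the dimension of no hypersurface.
\item For no complex covector $\xi\ne0$ do the $n$ polynomials $\xi\cdot\d F_i/\d p$ have a nonconstant common factor.
\end{enumerate}

The first two conditions hold, for instance, when the leading forms of the $F_i$ have no common nontrivial zero. The third is the essential one. It fails if an orthogonal coordinate $x_1$ separates, for then the integrals are even in $p_1$, and $p_1$ is a common factor for $\xi=dx_1$.

For a natural Hamiltonian $H=\frac12|p|^2+V$ on a surface and an integral $X$ of order $N$, we have in an orthonormal frame
\begin{equation}\label{J2}
J=p_1\frac{\d X}{\d p_2}-p_2\frac{\d X}{\d p_1}.
\end{equation}
Nondegeneracy then means that $J$ has degree $N$ and no factor of the form $\xi\cdot p$ or $|p|^2-c$.

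From now on we delete from $M$ the proper analytic subset where $J(x,\cdot)$ vanishes identically. Where $J\ne0$, the pair $(x,F)$ is a coordinate system, and $\d_{F_i}$ denotes differentiation at fixed $x$. The form $p\,dx$ is closed on the level sets of $F$. After choosing a generic base point $x=0$ in the open set above, we obtain the complete integral of the Hamilton--Jacobi equation,
\begin{equation*}
S(x,F)=\int_0^x p\,dx .
\end{equation*}

\begin{theorem}\label{t1}
Let the system be nondegenerate, and put $r=2nd^2N_1\cdots N_n$.
\begin{enumerate}[(a)]
\item For each $i$ there is a nonzero operator
\begin{equation*}
D_i=\sum_{j=0}^{r}q_{ij}(F)\,\d_{F_i}^{\,j},\qquad q_{ij}\in\C[F_1,\dots,F_n],
\end{equation*}
such that $D_iS$ is a rational function of the momenta.
\item For every action variable $I(F)=\oint p\,dx$, the functions $D_iI$ are algebraic.
\item There is a nonzero polynomial $q$ such that $q(F)=0$ at every point of $T^*M$ where $dF_1\wedge\dots\wedge dF_n=0$.
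\end{enumerate}
\end{theorem}

Condition (C3) cannot be omitted. For a central potential, with the energy and the angular momentum as integrals, the circular orbits give the critical values $\bigl(V+\rho V'/2,\ \pm(\rho^3V')^{1/2}\bigr)$, where $\rho$ is the radius. For a general $V(\rho)$ this curve is transcendental.

\section{Dependence of the action on the constants of motion}

We expand $DS$ in powers of $x$ and remove the poles of its coefficients one order at a time. Condition (C3) will show that this process stops early.

\subsection{The hypersurface $J=0$}

By (C2), near a generic point of a component of $\{J=0\}$ we can renumber the $F_i$ so that $x$ and $t=(F_1,\dots,F_{n-1})$ are coordinates on that component. Let $f(x,t)$ be the restriction of $F_n$ to it. With a suitable local equation $\sigma=0$ of the component, $(x,t,\sigma)$ are coordinates on $T^*M$ and
\begin{equation}\label{nf}
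F_n=f(x,t)+\sigma^{\ell},\qquad J=\sigma^{\ell-1}\times\text{unit},\qquad \ell\ge2 .
\end{equation}
Put $\lambda=\d f/\d x$. We call the component \emph{fixed} if $\lambda\equiv0$, that is, if it consists of critical points of $F$. Otherwise we call it \emph{moving}.

The points where \eqref{nf} fails, or where $\lambda$ vanishes on a moving component, satisfy further equations polynomial in $p$. Since the base point is generic, we may assume that they fill no component of $J_0=J(0,p)=0$, and that every component of $\{J=0\}$ meets the space $x=0$ in such components. We shall use two facts.

First, $F$ maps a fixed component into the image of a component of $J_0=0$. Hence some polynomial $q_0\neq0$ satisfies $q_0(F)=0$ on all fixed components.

Second, let $R$ be a moving component of $J_0=0$. On $R$ we have
\begin{equation*}
dF_n-\sum_{i<n}f_{t_i}\,dF_i=\lambda\cdot dx .
\end{equation*}
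The $dp$-part of this identity determines the $f_{t_i}$ as rational functions on $R$, so $\lambda$ is rational on $R$. The Hamiltonian vector field of $F_i$ annihilates the left side, so $\lambda\cdot\d F_i/\d p=0$ on $R$ for all $i$. By (C3), \emph{the direction of $\lambda$ is not constant on $R$}.

\subsection{Poles of the Taylor coefficients}

Fix $i$ and give $F_j$ the weight $N_j$. Let $W$ be the space of operators $D=\sum_{j\le r}q_j(F)\d_{F_i}^{\,j}$ whose coefficients have weight at most $m$. For $D\in W$ we expand at fixed $p$,
\begin{equation*}
U=J^{2r}DS=\sum_{k\ge1}U_k(x,p),
\end{equation*}
where $U_k$ is homogeneous of degree $k$ in $x$. We put $m'=m+1+2rd+2d$. The degree of a rational function is that of its numerator minus that of its denominator.

\begin{lemma}\label{l1}
The coefficients of $U_k$ belong to $\C[p,1/J_0]$ and have degree at most $m'-2d$. Suppose that $U_1,\dots,U_{k-1}$ are polynomial in $p$. Then $J_0^2U_k$ is polynomial. If $U_k$ has a pole along a component $R$ of $J_0=0$, then $R$ is moving, and the leading polar coefficient is a nonzero multiple of $(\lambda\cdot x)^k$.
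\end{lemma}

\begin{proof}
By Cramer's rule and (C1), $\d_{F_j}$ lowers the degree in $p$ by at least $N_j$. At fixed $p$ we have
\begin{equation*}
\frac{\d S}{\d x_a}=p_a+\sum_j\frac{\d F_j}{\d x_a}\,\d_{F_j}S,\qquad S|_{x=0}=0 .
\end{equation*}
By induction, the Taylor coefficients of $S$ lie in $\C[p,1/J_0]$ and have degree at most one. This gives the first statement.

Now use the coordinates \eqref{nf} near a generic point of $R$. In the moving case $F$ is a submersion there, and in the fixed case $(t,\sigma)$ is one. In both cases the fibres are Lagrangian, so $p\,dx$ has a holomorphic primitive $S_1$ along them. Each derivative $\d_{F_i}$ raises the order of a pole along $\sigma=0$ by at most $\ell$. Thus $T=DS_1$ has a pole of order at most $r\ell\le2r(\ell-1)$, and $J^{2r}T$ is holomorphic.

The point $(x,t,\sigma)$ lies on the same level as $(0,t,\sigma_0)$, where
\begin{equation*}
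\sigma_0^\ell=\sigma^\ell+\Delta,\qquad \Delta=f(x,t)-f(0,t)=\lambda\cdot x+O(x^2).
\end{equation*}
Therefore $DS=T(x,t,\sigma)-T(0,t,\sigma_0)$. In the fixed case $\Delta=0$ and $U$ is holomorphic. In the moving case Taylor's formula in the variable $\sigma^\ell$ gives
\begin{equation*}
U=J^{2r}T-\text{unit}\times\sum_{j\ge0}c_j\Delta^j,\qquad
c_j=\frac{\sigma^{2r(\ell-1)}}{j!}\left(\frac{\sigma^{1-\ell}}{\ell}\frac{\d}{\d\sigma}\right)^{j}T(0,t,\sigma).
\end{equation*}
The function $c_0$ is holomorphic. If all $c_j$ are, no $U_k$ has a pole along $R$. Otherwise let $c_j$ be the first with a pole. Since $c_{j-1}$ is holomorphic, this pole has order at most $\ell\le2(\ell-1)$.

Re-expanding at fixed $p$, we see that $U_1,\dots,U_{j-1}$ are regular along $R$. We also see that $U_j$ is a regular function plus a unit times $c_j(\lambda\cdot x)^j$. This proves the remaining statements.
\end{proof}

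\begin{lemma}\label{l2}
If $U_k$ is polynomial in $p$ for all $k\le dm'$, then it is so for all $k$.
\end{lemma}

\begin{proof}
Let $U_k$ be the first term with a pole, say along $R$. Since the direction of $\lambda$ varies, there are vectors $b,b'$ such that $\varrho=(\lambda\cdot b')/(\lambda\cdot b)$ is a nonconstant rational function on $R$.

Cancel the common power of the equation of $R$ in $J_0^2U_k(b',p)$ and $J_0^2U_k(b,p)$. By Lemma~\ref{l1}, $\varrho^k$ is then the restriction to $R$ of a ratio of two polynomials of degree at most $m'$. A generic plane section of $R$ is an irreducible curve of degree at most $d$ on which $\varrho$ is not constant. On this curve $\varrho^k$ has at least $k$ zeros, and the ratio has at most $dm'$. Hence $k\le dm'$.
\end{proof}

\subsection{Proof of parts (a) and (b)}

Choose a vector $b$ such that $\lambda\cdot b\not\equiv0$ on every moving component of $J_0=0$. Suppose that $U_1,\dots,U_{k-1}$ are polynomial. By Lemma~\ref{l1}, $U_k$ is polynomial as soon as the single polynomial $J_0^2U_k(b,p)$ is divisible by $J_0^2$. This imposes at most
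\begin{equation*}
\binom{m'+n}{n}-\binom{m'-2d+n}{n}
\end{equation*}
linear conditions on $D$. By Lemma~\ref{l2} only $dm'$ steps are needed. As $m\to\infty$, the total number of conditions is therefore at most
\begin{equation*}
\frac{2d^2m^n}{(n-1)!}+o(m^n)=\frac{r\,m^n}{n!\,N_1\cdots N_n}+o(m^n).
\end{equation*}
On the other hand, $\dim W\sim(r+1)m^n/(n!\,N_1\cdots N_n)$. For large $m$ there is thus a nonzero $D_i\in W$ for which every $U_k$ is a polynomial of degree at most $m'$.

The series $U$ converges near each point $(0,p)$ with $J_0(p)\ne0$. Interpolating at finitely many such $p$ shows that $U$ is a polynomial in $p$ with holomorphic coefficients. This proves (a).

Put $G_i=D_iS$. On the level sets it satisfies
\begin{equation}\label{exact}
dG_i=D_i(p\,dx),
\end{equation}
and the right side is defined on all of $\{J\ne0\}$.

We claim that $G_i$ continues along every path in $M$ as $J^{-2r}$ times a polynomial of degree at most $m'$. Given a point $x_1$ of the path, choose finitely many $p$ with $J(x_1,p)\ne0$ that determine such polynomials by interpolation. Near each $(x_1,p)$, integration of \eqref{exact} extends $G_i$ from any point of the path close enough to $x_1$. Interpolation then extends its coefficients to a neighbourhood of $x_1$. Hence $G_i$ is defined over the universal cover $\tilde M$.

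A loop on a generic complex level set can be moved off $J=0$. By \eqref{exact}, $D_iI$ is then the difference of two branches of $G_i$. It is thus a function of $F$ that is rational in $p$ at fixed $x$, so it is algebraic in $F$. This proves (b).

\subsection{Proof of part (c)}

Let $q$ be the product of $q_0$ and the leading coefficients of $D_1,\dots,D_n$. Let $P\subset T^*\tilde M$ be the open set where $q(F)\ne0$, and let $Z\subset P$ be the critical set of $F$. A hypersurface of critical points is a fixed component, so $Z$ has codimension at least two. We must show that $Z$ is empty.

We first show that $S$ continues analytically along every path in the connected set $P\setminus Z$. Near a point of this set, $F$ is a projection onto a polydisc $B$, and $p\,dx$ has a holomorphic primitive $S_1$ along the levels. By \eqref{exact}, $h_i=G_i-D_iS_1$ is a meromorphic function of $F$ alone.

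The polar set of $h_i$ is a union of level sets contained in $\{J=0\}$. It cannot lie in a moving component, because there \eqref{nf} shows that $\d/\d\sigma$ is tangent to the level set and transverse to the component. Fixed components do not meet $P$. So $h_i$ is holomorphic on $B$.

A germ of the continuation of $S$ in this neighbourhood has the form $S_1+g(F)$, with $D_ig=h_i$ for all $i$. The leading coefficients of the $D_i$ do not vanish on $B$. Hence the derivatives $\d^\beta g$ with each $\beta_i$ less than the order of $D_i$ satisfy a first-order linear system with holomorphic coefficients on $B$. (If some $D_i$ has order zero, $g$ is given directly.) Therefore $g$ extends to $B$, and $S$ continues.

Suppose now that $z\in Z$. A small ball around $z$ remains simply connected when $Z$ is removed, so a branch of $S$ is single-valued there. Off $Z$ we can write
\begin{equation*}
dS-p\,dx=\sum_i\tau_i\,dF_i
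\end{equation*}
with holomorphic $\tau_i$. These functions extend across $Z$ by Hartogs' theorem. Differentiating gives $\sum dx_i\wedge dp_i=\sum d\tau_i\wedge dF_i$ on the whole ball. The $n$th exterior power of this identity shows that $dF_1\wedge\dots\wedge dF_n\ne0$ at $z$, a contradiction. This completes the proof of Theorem~\ref{t1}.

\section{Potentials on a surface}

We now consider $H=\frac12|p|^2+V$ on a real analytic Riemannian surface, with $V$ analytic and nonconstant. Let $X$ be a real analytic integral of order $N\ge3$. Its even and odd parts are conserved separately, so we take it of definite parity. We may assume that its leading form $K$ is not a multiple of $|p|^N$, since such a term can be removed with a power of $H$. Then $J$, given by \eqref{J2}, has degree $N$.

Near a generic point we fix an orthonormal frame $e_1,e_2$ as follows. We choose a nonzero coefficient of a monomial $(p_1+ip_2)^j(p_1-ip_2)^l$ in $X$ with $j>l$, and require it to be real. We call $V$ and the coefficients of $X$ in this frame the \emph{invariants} of the system.

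\begin{theorem}\label{t2}
Suppose that $J(x,\cdot)$ is irreducible for generic $x$. If $N\ge5$, suppose also that $|p|^2$ does not divide $K$.
\begin{enumerate}[(a)]
\item The invariants generate a field of transcendence degree at most $(N+1)/2$ over $\C$.
\item Suppose that $N\le4$, or that the projective curve $J(x,\cdot)=0$ is smooth for generic $x$, except possibly for an ordinary double point at $p=0$. Then near a generic point there are coordinates $u_1,u_2$ in which all the invariants are algebraic functions. Moreover $e_i=s\,e_i^0$, where the vector fields $e_i^0$ and the form $d\log s$ are algebraic.
\end{enumerate}
\end{theorem}

In case (b), $H$ and $X$ are thus polynomials with algebraic coefficients in the canonical momenta multiplied by $s$.

For $N\le4$, irreducibility is equivalent to (C3). Indeed $J=J_N+J_{N-2}$, and (C3) says that these two forms are coprime. With $\theta=p_2/p_1$ the curve becomes $p_1^2=-J_{N-2}(1,\theta)/J_N(1,\theta)$. The form $J_{N-2}$ is real, and either linear or harmonic quadratic. Its roots are simple, so the right side is not a square.

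\subsection*{Derivations of the field of invariants}

Let $\M$ be an algebraic closure of the field of meromorphic germs on the surface. Let $k\subset\M$ be the algebraic closure of the field generated by the invariants. The $\C$-derivations $\delta:k\to\M$ form a vector space over $\M$ whose dimension is the transcendence degree of $k$. This space contains $e_1$ and $e_2$.

Let $R$ be the curve $J=0$, which is defined over $k$. Write $E$ and $F$ for the restrictions of $H$ and $X$ to $R$. On $R$ we have $\d X/\d p=\mu p$ for a rational function $\mu$. Letting $\delta$ act on the coefficients of $X$, we define a rational function on $R$ by
\begin{equation*}
\nu(\delta)=\delta X-\mu\,\delta V .
\end{equation*}
It is the variation of the critical value $F$ at fixed energy $E$.

\emph{The map $\nu$ is injective.} If $\nu(\delta)=0$, solve
\begin{equation*}
w\cdot p=\delta V,\qquad w\cdot\d X/\d p=\delta X
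\end{equation*}
for the vector $w$ by Cramer's rule. The numerators vanish on $R$ and have degree at most $N+1$, so $w$ is a polynomial of degree at most one. The first equation then gives $\delta V=0$ and $w=c\,(-p_2,p_1)$. Hence $\delta X=cJ$, and the normalization of the frame gives $c=0$.

With $\nabla e_1=\omega\,e_2$, conservation of $X$ reads
\begin{equation}\label{cons}
\sum_i p_i\,e_i(X)-\sum_i e_i(V)\frac{\d X}{\d p_i}=\bigl(\omega(e_1)p_1+\omega(e_2)p_2\bigr)J .
\end{equation}
On $R$ this becomes
\begin{equation}\label{rel}
p_1\nu(e_1)+p_2\nu(e_2)=0 .
\end{equation}
Since $V$ is not constant, $\nu(e_1)=-\theta\,\nu(e_2)\ne0$. The function $\theta$ is not constant on $R$, so $e_1,e_2$ are independent derivations of $k$.

It also follows that $E$ and $F$ are algebraically independent over $\C$. A relation $Q(E,F)=0$ of least degree would give $Q_F\,\nu(e_2)=0$. Then $E$ would be constant on $R$, which is impossible for an irreducible curve of degree at least three.

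\begin{lemma}\label{l3}
At every place $P$ of $R$ over $\M$, and for every $\delta$,
\begin{equation*}
\ord_P\nu(\delta)\ge\min\bigl(\ord_P\nu(e_1),\ord_P\nu(e_2)\bigr).
\end{equation*}
\end{lemma}

The proof splits into three cases:
\begin{enumerate}[i)]
\item $\ord_P$ is nontrivial on the field $\C(E,F)$;
\item it is trivial on this field, and $P$ is a finite point;
\item it is trivial on this field, and $P$ is at infinity.
\end{enumerate}
In the last two cases $E$ and $F$ have finite values $E_P,F_P\in\M$, and these are algebraically independent over $\C$.

\subsection{Case i: $\ord_P$ nontrivial on $\C(E,F)$}

The place is then defined over $k$. In an extension of valued fields, the transcendence degree of the residue fields is at most that of the fields themselves \cite[Ch.~VI]{ZS}. If $k$ has transcendence degree $\tau$ over $\C$, then $k(R)$ has degree $\tau-1$ over $\C(E,F)$, and its residue field is $k$. So some $u\in\C(E,F)$ has a finite value $u_0\notin\C$ at $P$.

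Choose $v\in\C(E,F)$ of positive order $j$, and take $\sigma=v^{1/j}$ as local parameter. Expand everything in $k((\sigma))$, and let $\delta$ act on the coefficients. Then $F_\sigma=\mu E_\sigma$ and $\nu(\delta)=\delta F-\mu\,\delta E$. As $\delta v=0$, we get
\begin{equation*}
E_\sigma\,\nu(\delta)=E_\sigma\,\delta F-F_\sigma\,\delta E=-\frac{\d(E,F)}{\d(u,v)}\,v_\sigma\,\delta u .
\end{equation*}
Only the factor $\delta u$ depends on $\delta$, and its order is nonnegative. Its order is zero for $\delta=e_1$ or $e_2$, because $u_0$ is not constant. This gives the inequality.

\subsection{Case ii: a finite point}

The system is nondegenerate, and $E_P,F_P$ are algebraically independent. By Theorem~\ref{t1}(c), $dH\wedge dX\ne0$ at $P$.

Choose $(\tau_1,\tau_2)$ proportional to $(-\mu,1)$, regular at $P$ and not both zero there. Then $\tau_2\nu(\delta)=\tau_1\delta V+\tau_2\delta X$ is regular at $P$. The form $\tau_1dH+\tau_2dX$ is nonzero at $P$ and has no $dp$-component. Hence one of the $\tau_2\nu(e_i)$ is a unit, which gives the inequality.

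\subsection{Case iii: a point at infinity}

Since $E$ is finite, $P$ lies in an isotropic direction. The leading form of $J$ vanishes in that direction, and hence so does $K$. As $K$ is real, $|p|^2$ divides it, so $N\le4$ by hypothesis. With $\zeta_\pm=p_1\pm ip_2$ and $j=N-2$ we then have
\begin{equation*}
X=a(H)\zeta_+^{j}+c(H)+b(H)\zeta_-^{j},\qquad J=ij\,\bigl(a\zeta_+^j-b\zeta_-^j\bigr),
\end{equation*}
where $a$ and $b$ have degree one. On $R$,
\begin{equation*}
(F-c)^2=\Pi(E):=4\,a(E)\,b(E)\,(2E-2V)^j .
\end{equation*}

Say $\zeta_+=\infty$ at $P$. Since $F-c=2a\zeta_+^j$ is finite, $a(E_P)=0$. If also $b(E_P)=0$ or $E_P=V$, then $J$ would be reducible. So $E_P$ is a simple root of $\Pi$.

Now $\nu(\delta)=\delta c+\delta\Pi/(2\sqrt\Pi)$ has at most the pole of $1/\sqrt\Pi$. This pole is attained when $\delta E_P\ne0$, which holds for $e_1$ or $e_2$. This proves Lemma~\ref{l3}.

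\subsection*{Proof of Theorem \ref{t2}}

The function $g=\nu(\delta)/\nu(e_2)$ is even in $p$. By Lemma~\ref{l3} its poles are bounded by those of $\theta$. On the quotient of $R$ by $p\to-p$, the function $\theta$ has degree at most $(N-1)/2$. Indeed, $J(p_1,\theta p_1)$ is a power of $p_1$ times a polynomial of at most this degree in $p_1^2$. Such functions $g$ therefore form a space of dimension at most $(N+1)/2$. Since $\nu$ is injective, (a) follows.

For $N\le4$ this space is spanned by $1$ and $\theta$. The same is true under the smoothness hypothesis. There
\begin{equation*}
\ord_P(p_1g)\ge\min(\ord_Pp_1,\ord_Pp_2)
\end{equation*}
at every place. So $p_1g$ vanishes on each branch through the origin, and it is a section of $\mathcal O(1)$ on the projective plane curve. Every such section is the restriction of a linear form, whence $p_1g=c_1p_1+c_2p_2$.

In both cases $e_1,e_2$ span all derivations of $k$, so $k$ has transcendence degree two. Take two invariants $u_1,u_2$ that form a transcendence basis. They are coordinates near a generic point, because $e_1,e_2$ are independent on $k$.

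Regard \eqref{rel} as a linear system for the components of the two vector fields in the basis $\d/\d u_j$. Its coefficients lie in $k$. Because $1,\theta,\theta^2$ are linearly independent, its solutions are exactly the multiples of $(e_1,e_2)$. Hence $e_i=s\,e_i^0$ with $e_i^0$ algebraic.

Equation \eqref{cons} now gives $\omega(e_i)\in s\,k$. Inserting this in
\begin{equation*}
[e_1,e_2]=-\omega(e_1)e_1-\omega(e_2)e_2
\end{equation*}
gives $e_i^0(\log s)\in k$. This proves (b).

\section{Third-order integrals in the Euclidean plane}

In the plane, $K$ is a form with constant coefficients in $p_x$, $p_y$ and $L=xp_y-yp_x$. For third-order integrals the degenerate case can be settled completely. This is done in Annex I, and leads to the following statement.

\begin{theorem}\label{t3}
Let $V$ be a nonconstant real analytic potential on a domain of the Euclidean plane, admitting a classical third-order integral with leading form $K$. Then near a generic point one of the following holds.
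\begin{enumerate}[(a)]
\item $V$ is invariant under a one-parameter group of translations or rotations.
\item $V$ is an algebraic function of $x$ and $y$.
\item $K$ does not involve $L$, or equals $aL^3+bL(p_x^2+p_y^2)$ after a translation. Moreover $V$ is an algebraic function of two coordinates $u_1,u_2$, and
\begin{equation*}
x+iy=\int e^{\int\eta}\,\vartheta
\end{equation*}
for algebraic one-forms $\eta,\vartheta$ in $u_1,u_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $J$ has a factor $\xi\cdot p$ at every point, then (a) holds by Annex I. Otherwise Theorem~\ref{t2}(b) applies. Let $\varphi$ be the angle of the frame, and let $\vartheta^1,\vartheta^2$ be dual to $e_1^0,e_2^0$. The form $d\varphi=\omega$ is algebraic, and
\begin{equation*}
dx+i\,dy=s^{-1}e^{i\varphi}(\vartheta^1+i\vartheta^2).
\end{equation*}
This gives the formula in (c). It remains to prove (b) when $K$ is not of the two types listed there.

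Let $L'$ be the angular momentum about the point $(x,y)$, and write $K=\sum_jL'^{\,j}K_j(p_1,p_2)$ in the frame at that point. The coefficients of $K_j$ are constant linear combinations of the frame components of the $j$th derivative of the tensor $K$. Both $e_i$ and multiplication by $\omega(e_i)$ map $s^jk$ into $s^{j+1}k$, so these coefficients lie in $s^jk$. Thus
\begin{equation*}
K=\tilde K(sL',p_1,p_2),
\end{equation*}
where $\tilde K$ has coefficients in $k$.

The substitutions $(L,p_x,p_y)\mapsto(sL',p_1,p_2)$ form an algebraic group with parameters $x,y,e^{i\varphi},s$. If the stabilizer of $K$ is finite, these parameters are algebraic over the coefficients of $\tilde K$. Then $x,y\in k$. Since $k$ has transcendence degree two, (b) follows.

Otherwise $K$ is annihilated by a nonzero real vector field
\begin{equation*}
(\alpha L+b_1p_x+b_2p_y)\,\d_L+\beta\,(p_x\d_{p_y}-p_y\d_{p_x}).
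\end{equation*}
If $\alpha=\beta=0$, then $\d_LK=0$. If not, a translation removes $b_1$ and $b_2$. The field then multiplies $L^j(p_x+ip_y)^l(p_x-ip_y)^m$ by $\alpha j+i\beta(l-m)$. So either $K$ does not involve $L$, or it is invariant under rotations.
\end{proof}

Table~\ref{tab} places some known potentials \cite{Dr,FL,Gr,Hi,KR} in this description. The last three rows show that both exceptional leading forms do carry transcendental potentials.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Potential & Leading form & Algebraic in\\
\hline
$(xy)^{-2/3}$ & $Lp_xp_y$ & $x,\ y$\\
$\sqrt x+\sqrt y$ & $p_x^3-p_y^3$ & $x,\ y$\\
$e^{\xi_1}+e^{\xi_2}+e^{\xi_3}$ & $p_y^3-3p_x^2p_y$ & $e^{\xi_1},\ e^{\xi_2}$\\
$\wp(\xi_1)+\wp(\xi_2)+\wp(\xi_3)$ & $p_y^3-3p_x^2p_y$ & $\wp(\xi_1),\ \wp(\xi_2)$\\
$\rho^{-3}\cosh(\sqrt3\,\phi)$ & $L^3$ & $\rho,\ e^{\sqrt3\phi}$\\
\hline
\end{tabular}
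\caption{Potentials with a third-order integral. Here $\xi_{1,2}=x\pm\sqrt3\,y$, $\xi_3=-2x$, and $\rho,\phi$ are polar coordinates.}
\label{tab}
\end{table}

\section{Conclusion}

Polynomial dependence on the momenta, together with nondegeneracy, forces an integrable system to have Picard--Fuchs equations and an algebraic bifurcation diagram. On a surface, for integrals of order three and four, it also forces the potential, the integral and the conformal class of the metric to be algebraic in suitable coordinates.

The algebraic form of the classical potentials in \cite{Gr} is therefore not an effect of Cartesian separation. Theorem~\ref{t3} fails in quantum mechanics: the fourth Painlev\'e potential of \cite{Gr} has the leading form $Lp_x^2$, has no first-order integral, and is transcendental.

Three questions are left open. We have not listed the algebraic solutions, so the explicit form of Drach's problem remains to be solved. For $N\ge5$ and a curve $J=0$ with additional singularities, we have only the bound of Theorem~\ref{t2}(a). Finally, we do not know whether the conformal factor $s$ is always algebraic.

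\section{Annex I}

We show here that in the plane, if $N=3$ and $J$ has a factor $\xi\cdot p$ at every point, then $V$ depends only on one Cartesian coordinate or on the distance to a point.

Use the frame $n=\nabla V/|\nabla V|$, $t=n^\perp$, with subscripts for derivatives along it. Put $v=1/|\nabla V|$ and $\kappa=\omega(t)$, the curvature of the level curves. Then $\omega(n)=-v_t/v$. The linear terms of \eqref{cons} show that the linear part of $X$ is $Gp_t$ for some function $G$.

If $G\ne0$, the factor of $J$ must be $p_n$, which means that $K$ has no term $p_np_t^2$. If $G\equiv0$, the quadratic terms of \eqref{cons} give $\d K/\d p_n=0$. In both cases
\begin{equation*}
X=\tfrac13\alpha\,p_n^3+\beta\,p_n^2p_t+\tfrac13\gamma\,p_t^3+Gp_t .
\end{equation*}
Put $\varepsilon=2\beta-\gamma$ and $c=\kappa v$. The coefficients of $p_t^4$ and $p_t^2$ in \eqref{cons} show that $\gamma$ and $G$ are functions of $V$. Denoting $d/dV$ by a prime, the other coefficients give
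\begin{gather}
\alpha=Gv_t,\qquad c\,\varepsilon=-\gamma'/3,\qquad cG+\varepsilon=G'-\gamma,\label{a1}\\
v\beta_t=\varepsilon v_t-c\,\alpha,\qquad v\beta_n+\tfrac13v\alpha_t=c\beta+\alpha v_t .\label{a2}
\end{gather}

If $G\equiv0$, then $\alpha=\beta=0$ and $\varepsilon=-\gamma\ne0$. Hence $c$ is a function of $V$, and $v_t=0$. If $G\ne0$, the sum and the product of $cG$ and $\varepsilon$ are functions of $V$, and therefore so are $c$, $\varepsilon$ and $\beta$.

Whenever $v_t=0$, the level curves are equidistant and each has constant curvature, which is our claim. Suppose then that $G\ne0$ and $v_t\ne0$. Equations \eqref{a2} become
\begin{equation}\label{a3}
\varepsilon=cG,\qquad v\,v_{tt}-3v_t^2=3(c\beta-\beta')/G .
\end{equation}

If $c\equiv0$, then $\varepsilon=0$, and $\beta=\gamma/2$ is constant by \eqref{a1}. The level curves are straight lines, so their normal velocity $v$ satisfies $v_{tt}=0$. Then \eqref{a3} gives $v_t=0$, a contradiction.

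If $c\ne0$, use as coordinates $V$ and the angle $\varphi$ of $n$, so that $\d_t=(c/v)\,\d_\varphi$. In terms of $f=v^{-3}$, equation \eqref{a3} takes the form
\begin{equation*}
f_{\varphi\varphi}=\Lambda(V)\,f .
\end{equation*}
The support function $h$ of the level curves satisfies $h_V=v$ and $h+h_{\varphi\varphi}=v/c$. Hence $(v/c)_V=v+v_{\varphi\varphi}$, that is,
\begin{equation*}
-\frac{f_V}{3cf}-\frac{c'}{c^2}=1-\frac\Lambda3+\frac49\left(\frac{f_\varphi}{f}\right)^2 .
\end{equation*}
The function $f$ is entire in $\varphi$, and its zeros are simple. At a zero the right side would have a double pole and the left side at most a simple one. So $f$ has no zeros, and it is an exponential in $\varphi$. It is not constant in $\varphi$, since $v_t\ne0$.

The level curves are then logarithmic spirals, and $\alpha=Gc\,v_\varphi/v$ is constant on each of them. By analytic continuation, $K$ has constant components in the frame $n,t$ along an entire spiral. A form involving $L$ is unbounded along such a spiral, so $K$ has constant coefficients. It must then be invariant under all rotations, which is impossible for a nonzero cubic form in $p_x,p_y$. This contradiction completes the proof.

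\end{document}
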